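\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Extremals for multilinear Hardy--Littlewood--Sobolev type inequalities: existence, symmetry and non-existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} This paper concerns the best constant in
\[
\int_{(\R^N)^m}\prod_{j\in J}f_j(a_j\cdot x)\prod_{\ell\in W}|a_\ell\cdot x|^{-\lambda_\ell}\,dx\le C\prod_{j\in J}\|f_j\|_{p_j},
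\]
where $a_j,a_\ell\in\R^m\setminus\{0\}$, $1\le p_j<\infty$ and $\lambda_\ell>0$. The family contains the multilinear Hardy--Littlewood--Sobolev inequalities, their Stein--Weiss versions with singular weights, and estimates for the bilinear fractional integral. We determine exactly for which vectors and exponents the best constant is attained. For simple data with at least one weight, we show that all extremals are positive and radially nonincreasing up to the translations that preserve the form, and that maximizing sequences are compact up to symmetries. For data that are not simple, the best constant is a product of best constants of smaller data.

\section{Introduction}

Let $N,m\ge1$ and let $E$ be a finite set, divided into disjoint parts $J$ and $W$. To each $e\in E$ attach a nonzero vector $a_e\in\R^m$ and a number $\theta_e>0$. For $j\in J$ assume $\theta_j\le 1$ and put $p_j=1/\theta_j$. For $x=(x_1,\dots,x_m)\in(\R^N)^m$ write $a_e\cdot x=\sum_i a_{e,i}x_i\in\R^N$. We study the inequality
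\begin{equation}\label{P}
\Lambda(f):=\int_{(\R^N)^m}\prod_{j\in J}f_j(a_j\cdot x)\prod_{\ell\in W}|a_\ell\cdot x|^{-N\theta_\ell}\,dx\le C\prod_{j\in J}\|f_j\|_{p_j}
\end{equation}
for tuples $f=(f_j)_{j\in J}$ of nonnegative functions on $\R^N$. We call $\D=(a_e,\theta_e)_{e\in E}$ a \emph{datum}, and $C=C(\D)\in(0,\infty]$ always denotes the best constant. If $C<\infty$, an \emph{extremal} is a tuple of nonzero functions $f_j\in L^{p_j}$ for which equality holds.

The main example is the $k$-linear Hardy--Littlewood--Sobolev inequality, with optional Stein--Weiss weights,
\begin{equation}\label{HLS}
\int_{(\R^N)^k}\prod_{i=1}^k\frac{f_i(x_i)}{|x_i|^{\beta_i}}\prod_{i<j}\frac{1}{|x_i-x_j|^{\alpha_{ij}}}\,dx\le C\prod_{i=1}^k\|f_i\|_{p_i},\qquad \alpha_{ij},\beta_i\ge0 .
\end{equation}
Its left-hand side is a $k$-body interaction energy of Hartree type. Another example is the dual form of the bilinear fractional integral of Grafakos \cite{Grafakos} and Kenig and Stein \cite{KS},
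\begin{equation}\label{KS}
B_\alpha(f,g)(x)=\int_{\R^N}f(x+y)\,g(x-y)\,|y|^{\alpha-N}\,dy .
\end{equation}

The finiteness of $C$ has been studied extensively. For \eqref{HLS} we refer to Christ \cite{Christ} and to Shi, Wu and Yan \cite{SWY}, who characterized it when all $\beta_i$ vanish. For general forms with power weights, see Brown, Lee and Ott \cite{BLO}.

Extremals are understood in two classical situations. For $k=2$, Lieb \cite{Lieb} proved that \eqref{HLS} has extremals when $1/p_1+1/p_2>1$, and Lions \cite{Lions} proved the compactness of maximizing sequences in the unweighted case. For $W=\emptyset$, \eqref{P} is the Brascamp--Lieb inequality \cite{BL}. Its extremizable data were characterized by Barthe \cite{Barthe}, Carlen, Lieb and Loss \cite{CLL} and, in greater generality, Bennett, Carbery, Christ and Tao \cite{BCCT}. That theory rests on Gaussian extremals, which are not available when $W\ne\emptyset$.

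With weights and more than two functions, the known results are more special. Beckner \cite{Beckner,Beckner2} found the extremals of \eqref{HLS} for the conformally invariant exponents. Recently, Wu, Gan and Zhou \cite{WGZ} obtained radial extremals for $k=3$ under an additional condition on a pair of the Lebesgue exponents. We know of no general existence result for $k\ge4$, or for \eqref{KS}, and of no characterization of the exponents that admit extremals.

Here we give such a characterization for every inequality of the form \eqref{P}. For $S\subset E$ set
\[
\theta(S)=\sum_{e\in S}\theta_e,\qquad U_S=\operatorname{span}\{a_e:e\in S\},\qquad \rk S=\dim U_S ,
\]
and write $\Theta=\theta(J)$. A nonempty set $S$ is \emph{tight} if $\theta(S)=\rk S$. Our hypotheses are
\begin{align}
&\theta(E)=m\quad\text{and}\quad \theta(S)\le\rk S\ \text{ for every } S\subset E;\tag{H1}\label{H1}\\
&U_S\cap U_{E\setminus S}=\{0\}\ \text{ for every tight } S;\tag{H2}\label{H2}\\
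&\theta(S\cap J)>1\ \text{ for every tight $S$ with } S\cap W\neq\emptyset.\tag{H3}\label{H3}
\end{align}
Under \eqref{H1} the vectors $a_e$ span $\R^m$ and $E$ is tight. Moreover, both sides of \eqref{P} are invariant under the \emph{dilations} $f_j\mapsto\varepsilon^{-N\theta_j}f_j(\cdot/\varepsilon)$, with the same $\varepsilon>0$ for all $j$. We call $\D$ \emph{simple} if \eqref{H1} holds and $E$ is the only tight set. A function is \emph{symmetric decreasing} if it is nonnegative, radial and nonincreasing, and a tuple is \emph{normalized} if $\|f_j\|_{p_j}=1$ for all $j$.

\begin{theorem}\label{t1}
If \eqref{H1}, \eqref{H2} and \eqref{H3} hold, then $C$ is finite and \eqref{P} has a symmetric decreasing extremal.
\end{theorem}

These hypotheses split $\D$ into independent simple blocks (Lemma \ref{blocks}). For a simple datum with a weight, the next result describes all extremals and all maximizing sequences. We write $f_j^*$ for the symmetric decreasing rearrangement of $f_j$, and
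\[
\mathcal T=\{z\in(\R^N)^m: a_\ell\cdot z=0\text{ for all }\ell\in W\}.
\]

\begin{theorem}\label{t2}
Let $\D$ be simple, with $W\ne\emptyset$ and $\Theta>1$.
\begin{enumerate}[(a)]
\item Let $f^\nu$ be normalized tuples with $\Lambda(f^\nu)\to C$. After dilating and passing to a subsequence, there are $z^\nu\in\mathcal T$ and a symmetric decreasing extremal $g$ such that $f_j^\nu(\cdot+a_j\cdot z^\nu)\to g_j$ in $L^{p_j}$ for all $j\in J$.
\item If $f$ is an extremal, then every $f_j^*$ is positive, and there is $z\in\mathcal T$ such that $f_j=f_j^*(\cdot-a_j\cdot z)$ for all $j\in J$.
\end{enumerate}
\end{theorem}

Extremals also gain a power, at zero and at infinity, over the bound that follows from $f_j\in L^{p_j}$.

\begin{theorem}\label{t3}
Let $\D$ be simple with $\Theta>1$, and let $f$ be a symmetric decreasing extremal. There are $c,\eta>0$ such that, for all $j\in J$ and $t\ne0$,
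\[
f_j(t)\le c\,|t|^{-N/p_j}\min\{|t|,|t|^{-1}\}^{\eta}.
\]
\end{theorem}

Finally, we show that each hypothesis of Theorem \ref{t1} is necessary. Assume \eqref{H1} and let $S\ne E$ be tight. Decompose $a_e=a_e'+a_e''\in U_S\oplus U_S^\perp$. Then $a_e''\neq0$ for $e\notin S$, because otherwise $S\cup\{e\}$ would violate \eqref{H1}. In orthonormal coordinates on $U_S$ and $U_S^\perp$ we obtain two smaller data,
\[
\D'=(a_e',\theta_e)_{e\in S},\qquad \D''=(a_e'',\theta_e)_{e\notin S},
\]
and both satisfy \eqref{H1}.

\begin{theorem}\label{t4}
\begin{enumerate}[(a)]
\item If \eqref{H1} fails, then $C=\infty$.
\item If \eqref{H1} holds and $S\ne E$ is tight, then $C(\D)=C(\D')\,C(\D'')$. If moreover $U_S\cap U_{E\setminus S}\ne\{0\}$, then there is no extremal.
\item Let $\D$ be simple with $W\neq\emptyset$. If $\Theta<1$, then $C=\infty$. If $\Theta=1$, then there is no extremal, and $C$ equals
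\begin{equation}\label{kappa}
\kappa:=\frac1{|\mathbb S^{N-1}|}\int_{\mathbb S^{Nm-1}}\prod_{e\in E}|a_e\cdot\omega|^{-N\theta_e}\,d\omega<\infty .
\end{equation}
\end{enumerate}
Consequently, $C$ is finite and attained if and only if \eqref{H1}, \eqref{H2} and \eqref{H3} hold.
\end{theorem}

For the two examples above the conditions are explicit. For $I\subset\{1,\dots,k\}$ let $\alpha(I)$ be the sum of the $\alpha_{ij}$ with $i<j$ in $I$.

\begin{corollary}\label{c1}
Let $k\ge2$ and $1\le p_i<\infty$, and suppose that the graph on $\{1,\dots,k\}$ with edges $\{ij:\alpha_{ij}>0\}$ is connected. The best constant in \eqref{HLS} is finite and attained if and only if
\begin{enumerate}[(i)]
\item $\sum_i1/p_i>1$;
\item $\alpha(I)<N(|I|-1)$ whenever $|I|\ge2$;
\item $\sum_{i\in I}(N/p_i+\beta_i)+\alpha(I)<N|I|$ for every nonempty proper $I$, while equality holds for $I=\{1,\dots,k\}$.
\end{enumerate}
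In that case the components of any extremal are positive and radially nonincreasing about one common center. This center is the origin if some $\beta_i>0$.
\end{corollary}

\begin{corollary}\label{c2}
Let $0<\alpha<N$ and $1<p,q,r<\infty$ with $1/p+1/q=1/r+\alpha/N$. The norm of $B_\alpha:L^p\times L^q\to L^r$ is attained, and every nonnegative maximizing pair is radially nonincreasing about a common center.
\end{corollary}

\begin{remark}
Theorem \ref{t4} also produces explicit constants. In \eqref{HLS} take $k=4$, $0<\lambda,\mu<N$, $p_1=p_2=2N/(2N-\lambda)$, $p_3=p_4=2$ and
\[
\alpha_{12}=\lambda,\qquad \alpha_{34}=\mu,\qquad \alpha_{13}=\alpha_{24}=(N-\mu)/2,
\]
with all other exponents equal to zero. The factors that involve only $x_1,x_2$ form a tight set. Hence $C$ is the product of Lieb's constant \cite{Lieb} and Herbst's constant \cite{Herbst}, and it is not attained.
\end{remark}

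\begin{remark}
We claim no novelty for the finiteness statements, whose short proofs are included for completeness. We do not address the uniqueness of extremals, or weights $|t|^{-\lambda}$ with $\lambda<0$.
\end{remark}

The existence proof follows the scheme of \cite{Lieb}: rearrange, pass to logarithmic scales, and apply the Brezis--Lieb lemma. Logarithmic scales are also used in \cite{WGZ}. The factorization along tight sets is modelled on \cite{CLL,BCCT}. The remaining assertions need information on equality in the Brascamp--Lieb--Luttinger inequality, and the results that we know of, such as \cite{CO}, require genericity assumptions on the configuration. We avoid them by using extremality in two ways. The Euler--Lagrange equations give a rigidity property under translations (Lemma \ref{shift}). The positivity of extremals lets us discard all factors except those of a single linear relation, to which Lieb's strict rearrangement theorem applies (Lemma \ref{one}).

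Section \ref{s2} collects the tools, and Section \ref{s3} shows that a simple form couples only comparable scales. Theorem \ref{t1} is proved in Section \ref{s4}, Theorem \ref{t2} in Section \ref{s5} and Theorem \ref{t3} in Section \ref{s6}. Section \ref{s7} contains the proofs of Theorem \ref{t4} and of the corollaries.

\section{Variational framework}\label{s2}

We extend every tuple to $E$ by setting $f_\ell(t)=|t|^{-N\theta_\ell}$ for $\ell\in W$, so that $\Lambda(f)=\int\prod_{e\in E}f_e(a_e\cdot x)\,dx$. Symmetric decreasing functions are taken lower semicontinuous, and $f_j(r)$ denotes the value on $|t|=r$. We write $B_r$ for the centered ball of radius $r$ in $\R^N$ and $w(t)=e^{-|t|^2}$. The letter $c$ stands for positive constants that may change from line to line.

We use two rearrangement theorems. The first is due to Rogers \cite{Rogers} and to Brascamp, Lieb and Luttinger \cite{BLL}. The second is \cite[Theorem 3.9]{LL}.

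\begin{proposition}\label{BLL}
If $h_e\ge0$ are measurable functions vanishing at infinity, then
\[
\int\prod_e h_e(a_e\cdot x)\,dx\le\int\prod_e h_e^*(a_e\cdot x)\,dx .
\]
\end{proposition}

\begin{proposition}\label{strict}
Let $h,H\ge0$ be nonzero integrable functions. If $\int(h*H)\,w=\int(h^**H^*)\,w$, then there is $b\in\R^N$ such that $h=h^*(\cdot-b)$ and $H=H^*(\cdot+b)$.
\end{proposition}

\begin{lemma}\label{gauss}
If $h\ne0$ is integrable and symmetric decreasing, then $h*w$ is radial and strictly decreasing.
\end{lemma}
\begin{proof}
Let $|t|<|t'|$ and let $\rho$ be the reflection that exchanges $t$ and $t'$. The open half-space $\Sigma$ of points closer to $t$ contains the origin, and
\[
h*w(t)-h*w(t')=\int_\Sigma\big(h(u)-h(\rho u)\big)\big(w(t-u)-w(t'-u)\big)\,du .
\]
The second factor is positive and the first is nonnegative. If the first vanished a.e., then $h$ would be symmetric in two parallel hyperplanes, hence periodic, which is impossible.
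\end{proof}

For $y=(y_e)\in(\R^N)^E$ define the shifted form $\Lambda_y(f)=\int\prod_{e\in E}f_e(a_e\cdot x+y_e)\,dx$. By Proposition \ref{BLL},
\begin{equation}\label{shiftbound}
\Lambda_y(f)\le\Lambda(f^*)\le C\prod_{j\in J}\|f_j\|_{p_j}.
\end{equation}
In particular, the rearrangement of an extremal is an extremal.

\begin{lemma}\label{EL}
Let $f$ be normalized, with $\Lambda_y(f)=C<\infty$. For $j\in J$ and bounded measurable $\varphi$,
\[
\Lambda_y(\dots,\varphi f_j,\dots)=C\int_{\R^N}\varphi f_j^{p_j}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{shiftbound} with $(1+s\varphi)f_j$ in place of $f_j$, for small $|s|$. Equality holds at $s=0$, so the derivatives of the two sides agree there.
\end{proof}

\begin{lemma}\label{blocks}
Assume \eqref{H1} and \eqref{H2}. There is a partition $E=E_1\cup\dots\cup E_q$ such that $\R^m=\bigoplus_iU_{E_i}$ and each $E_i$ is a simple datum in $U_{E_i}$. The tight sets are the unions of these blocks. Moreover, $\Lambda$ is a positive multiple of the product of the forms of the blocks.
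\end{lemma}
\begin{proof}
If $S\ne E$ is tight, then $\R^m=U_S\oplus U_{E\setminus S}$, so $E\setminus S$ is tight too. Both parts inherit \eqref{H1} and \eqref{H2}, and induction gives the partition. Since $\theta$ and $\rk$ are additive over the blocks, a set is tight exactly when each of its nonempty intersections with a block is tight. The last assertion follows from a linear change of variables.
\end{proof}

\section{Interaction between scales}\label{s3}

In this section $\D$ is simple. Let $\Omega_n=\{t\in\R^N:2^{n-1}<|t|\le2^n\}$, and for $n\in\Z^E$ let $\osc n=\max_en_e-\min_en_e$. The sum of $2^{-\delta\osc n}$ over all $n$ with one prescribed coordinate is finite for every $\delta>0$.

\begin{lemma}\label{dyadic}
There are $c,\delta>0$ with the following property. If $0\le f_j\le\phi_j(n)2^{-N\theta_jn}$ on $\Omega_n$ for all $j\in J$ and $n\in\Z$, then
\begin{equation}\label{dy}
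\Lambda(f)\le c\sum_{n\in\Z^E}2^{-\delta\osc n}\prod_{j\in J}\phi_j(n_j).
\end{equation}
\end{lemma}
\begin{proof}
Fix $n\in\Z^E$ and put $S_s=\{e:n_e\le s\}$. Going through $E$ in order of increasing $n_e$, select $\B\subset E$ such that $\B\cap S_s$ indexes a basis of $U_{S_s}$ for every $s$. The set of $x$ with $a_e\cdot x\in\Omega_{n_e}$ for all $e$ has measure at most $c\,2^{N\sum_{b\in\B}n_b}$. Since $|\B|=m=\theta(E)$,
\[
\sum_{b\in\B}n_b-\sum_{e\in E}\theta_en_e=-\int_{\min n}^{\max n}\big(\rk S_s-\theta(S_s)\big)\,ds .
\]
For $\min n\le s<\max n$ the set $S_s$ is nonempty and proper. By simplicity, the integrand is therefore bounded below by a positive constant depending only on $\D$. Summing over $n$ gives \eqref{dy}.
\end{proof}

Consider the measure $d\sigma=\prod_{e\in E}|a_e\cdot x|^{-N\theta_e}dx$ on $(\R^N)^m$. In polar coordinates $x=\varrho\omega$ it reads $d\sigma=\varrho^{-1}d\varrho\,d\sigma_0(\omega)$, where $\sigma_0$ has total mass $|\mathbb S^{N-1}|\kappa$ and $\kappa$ is defined by \eqref{kappa}.

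\begin{lemma}\label{push}
We have $\kappa<\infty$, and $\int G(a_j\cdot x)\,d\sigma=\kappa\int G(t)|t|^{-N}dt$ for every $j\in J$ and every measurable $G\ge0$.
\end{lemma}
\begin{proof}
Polar coordinates give $\sigma(\{a_j\cdot x\in\Omega_1\})=\kappa|\mathbb S^{N-1}|\log2$. This number is finite by the estimate proving \eqref{dy}, summed over $n$ with $n_j=1$. The image of $\sigma$ under $x\mapsto a_j\cdot x$ is invariant under dilations and orthogonal maps. It is thus a multiple of $|t|^{-N}dt$, and its value on $\Omega_1$ identifies the multiple.
\end{proof}

If $f$ is symmetric decreasing, then Lemma \ref{dyadic} applies with
\begin{equation}\label{phi}
\phi_j(n):=2^{N\theta_jn}f_j(2^{n-1}),\qquad\text{and}\qquad \phi_j(n)^{p_j}\le c\int_{\Omega_{n-1}}f_j^{p_j}.
\end{equation}

\begin{lemma}\label{refined}
If $\Theta\ge1$, then every normalized symmetric decreasing tuple satisfies
\[
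\Lambda(f)\le c\prod_{j\in J}\|\phi_j\|_{\ell^\infty}^{1-1/\Theta}\qquad\text{and}\qquad \|\phi_j\|_{\ell^\infty}\le c .
\]
In particular $C<\infty$.
\end{lemma}
\begin{proof}
In \eqref{dy} write $n_e=q+d_e$, where $q\in\Z$ and one prescribed $d_e$ vanishes. Apply H\"older's inequality in $q$ with the exponents $\Theta p_j$, and then sum over $d$. This gives
\[
\Lambda(f)\le c\prod_j\|\phi_j\|_{\ell^{\Theta p_j}}\le c\prod_j\|\phi_j\|_{\ell^{p_j}}^{1/\Theta}\|\phi_j\|_{\ell^\infty}^{1-1/\Theta}.
\]
By \eqref{phi}, $\|\phi_j\|_{\ell^\infty}\le\|\phi_j\|_{\ell^{p_j}}\le c$. The bound for arbitrary tuples follows from Proposition \ref{BLL}.
\end{proof}

\section{Existence of extremals}\label{s4}

We first prove a splitting property of Brezis--Lieb type. For the Riesz energy of one sequence it is \cite[Lemma 2.4]{MVS}, and for two sequences with different exponents it is \cite[Proposition 4.2]{BS}. Here $\Lambda$ is extended to real-valued tuples by multilinearity.

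\begin{proposition}\label{split}
Let $\D$ be simple with $\Theta>1$. Let $f^\nu$ be normalized symmetric decreasing tuples converging a.e.\ to $f$. Then
\[
\Lambda(f^\nu)=\Lambda(f)+\Lambda(f^\nu-f)+o(1).
\]
\end{proposition}
\begin{proof}
All the functions $f_j^\nu$, $f_j$ and $|f_j^\nu-f_j|$ are bounded by $c|t|^{-N\theta_j}$ and have norm at most $2$. Expand $\Lambda(f+(f^\nu-f))$. Each mixed term contains a factor $f_i$ and a factor $f_j^\nu-f_j$. Let $\Omega=\{1/R<|t|<R\}$. The part of this term containing $f_i1_{\Omega^c}$ is at most $c\|f_i1_{\Omega^c}\|_{p_i}$, which is small for large $R$, uniformly in $\nu$. In the part containing $f_i1_\Omega$ the integrand tends to zero a.e. It is dominated by $c\,1_\Omega(a_i\cdot x)$ times the density of $\sigma$, which is integrable by Lemma \ref{push}.
\end{proof}

\begin{proposition}\label{radcomp}
Let $\D$ be simple with $\Theta>1$. Let $f^\nu$ be normalized symmetric decreasing tuples with $\Lambda(f^\nu)\to C$. After dilating and passing to a subsequence, $f^\nu$ converges in $\prod_jL^{p_j}$ to an extremal.
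\end{proposition}
\begin{proof}
Fix $i\in J$. By Lemma \ref{refined}, the sequence $\|\phi_i^\nu\|_{\ell^\infty}$ is bounded away from zero. After a dilation we may thus assume $f_i^\nu(1)\ge c>0$. Since $f_j^\nu\le c|t|^{-N\theta_j}$, Helly's theorem gives a subsequence converging a.e.\ to a symmetric decreasing tuple $f$, and $f_i\neq0$.

Put $s_j=\|f_j\|_{p_j}^{p_j}\in[0,1]$ and $\bar s=\Theta^{-1}\sum_j\theta_js_j>0$. The Brezis--Lieb lemma \cite{BrL} gives $\|f_j^\nu-f_j\|_{p_j}^{p_j}\to1-s_j$. Proposition \ref{split}, inequality \eqref{P} and the inequality of arithmetic and geometric means yield
\[
1\le\prod_js_j^{\theta_j}+\prod_j(1-s_j)^{\theta_j}\le\bar s^{\,\Theta}+(1-\bar s)^{\Theta}.
\]
As $\Theta>1$ and $\bar s>0$, this forces $\bar s=1$. Hence every $s_j$ equals $1$, the convergence is strong, and $\Lambda(f)=C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
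By Lemma \ref{blocks} we may assume that $\D$ is simple. If $\Theta>1$, apply Lemma \ref{refined} and then Proposition \ref{radcomp} to a rearranged maximizing sequence. Otherwise \eqref{H3} gives $W=\emptyset$, so $m=\Theta=1$. Then \eqref{P} is H\"older's inequality, and $f_j(t)=w(t/a_j)$ is an extremal.
\end{proof}

\section{Symmetry of extremals and compactness}\label{s5}

\subsection{Rigidity under translations}

Assume \eqref{H1}, and let $g$ be a normalized symmetric decreasing extremal. There are measures $\mu_e$ on $(0,\infty)$ such that $g_e(t)=\int1_{\{|t|\le r\}}\,d\mu_e(r)$ a.e. For $\ell\in W$, the measure $\mu_\ell$ has a positive density. With $\mu=\bigotimes_e\mu_e$,
\begin{equation}\label{layer}
\Lambda_y(g)=\int|K_r(y)|\,d\mu(r),\qquad K_r(y)=\{x:|a_e\cdot x+y_e|\le r_e\text{ for all }e\in E\}.
\end{equation}
The sets $K_r(y)$ are compact and convex, $K_r(0)$ has nonempty interior, and $\frac12(K_r(y)-K_r(y))\subset K_r(0)$. The Brunn--Minkowski inequality and its equality case \cite[Theorem 7.1.1]{Schneider} give
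\begin{equation}\label{BM}
|K_r(y)|\le|K_r(0)|,\quad\text{with equality only if } K_r(y)=K_r(0)+z(r)\text{ for some }z(r).
\end{equation}
Let $\mathcal V=\{(a_e\cdot z)_{e\in E}:z\in(\R^N)^m\}$.

\begin{lemma}\label{shift}
If $\Lambda_y(g)=C$, then $y\in\mathcal V$.
\end{lemma}
\begin{proof}
By \eqref{layer}, equality holds in \eqref{BM} for $\mu$-a.e.\ $r$.

\medskip\noindent\textbf{Step 1.} For $j\in J$ and $\mu$-a.e.\ $r$ we have $\xi(r):=a_j\cdot z(r)+y_j=0$.

Lemma \ref{EL} with $\varphi=w$ applies to both $\Lambda_y$ and $\Lambda_0$, and gives the same value. Therefore
\begin{equation}\label{same}
\int\!\!\int_{K_r(0)}w(a_j\cdot x+\xi(r))\,dx\,d\mu(r)=\int\!\!\int_{K_r(0)}w(a_j\cdot x)\,dx\,d\mu(r)<\infty .
\end{equation}
Let $h_r$ be the density of the image of Lebesgue measure on $K_r(0)$ under $x\mapsto a_j\cdot x$. It is radial, because $K_r(0)$ is invariant under the diagonal action of $O(N)$. It is log-concave, because $K_r(0)$ is convex. Hence it is symmetric decreasing. The inner integrals in \eqref{same} are $h_r*w(\xi(r))$ and $h_r*w(0)$, so Lemma \ref{gauss} gives $\xi(r)=0$ a.e. If $W=\emptyset$, this finishes the proof.

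\medskip\noindent\textbf{Step 2.} Call $e\in E$ \emph{active} for $r$ if $\max_{K_r(0)}|a_e\cdot x|=r_e$. The active vectors span $\R^m$. If equality holds in \eqref{BM}, then $a_e\cdot z(r)+y_e=0$ for every active $e$.

Indeed, if the active vectors did not span, there would be $v\ne0$ in $(\R^N)^m$ annihilated by all of them. Then $K_r(0)+\varepsilon v\subset K_r(0)$ for small $\varepsilon>0$, contradicting compactness. If $e$ is active, then by $O(N)$-invariance $a_e\cdot K_r(0)$ contains the sphere of radius $r_e$. Its translate by $a_e\cdot z(r)+y_e$ lies in the closed ball of the same radius, so this vector vanishes.

\medskip\noindent\textbf{Step 3.} Conclusion.

By Fubini's theorem we can fix $(r_j)_{j\in J}$ such that equality in \eqref{BM} and the conclusion of Step 1 hold for a.e.\ $(r_\ell)\in(0,\infty)^W$. Volumes depend continuously on $r$, so equality in \eqref{BM} holds for all $(r_\ell)$. The point $z(r)$ is the barycenter of $K_r(y)$, and hence is continuous in $(r_\ell)$. By Step 2 it is determined by the set of active indices, so it takes finitely many values. Thus $z(r)$ is a constant $z$.

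Step 1 gives $a_j\cdot z+y_j=0$ for $j\in J$. Any given $\ell\in W$ is active when $r_\ell$ is small and the other radii are fixed. By Step 2, $a_\ell\cdot z+y_\ell=0$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

From here to the end of the section, $\D$ is simple, $W\ne\emptyset$ and $\Theta>1$. In particular $m\ge2$.

\begin{lemma}\label{pos}
Every symmetric decreasing extremal $g$ is positive.
\end{lemma}
\begin{proof}
Normalize $g$ and write $\{g_i>0\}=B_{R_i}$ for $i\in J$, with $0<R_i\le\infty$. Suppose that some $R_i$ is finite. Then the polyhedron $\{\xi\in\R^m:|a_i\cdot\xi|\le R_i\text{ for all }i\in J\}$ has a facet, contained in a hyperplane $\{a_j\cdot\xi=R_j\}$. Let $P$ be the set of $i\in J$ for which $a_i=\gamma_ia_j$ with $\gamma_i\in\R$. By simplicity, $\theta(P)<1$.

At a relative interior point of the facet we have $|a_i\cdot\xi|<R_i$ for all $i\in J\setminus P$. Hence there is a bounded nonempty open set $\mathcal O\subset(\R^N)^m$ on which $|a_j\cdot x|>R_j$ and $|a_i\cdot x|<R_i$ for $i\in J\setminus P$. For $i\in P$ replace $g_i$ by $\max\{g_i,\tau^{\theta_i}1_{a_i\cdot\mathcal O}\}$, with $\tau>0$ small. The norms increase by $O(\tau)$. The integrand of $\Lambda(g)$ vanishes on $\mathcal O$, so $\Lambda$ increases by at least $c\,\tau^{\theta(P)}$. This contradicts \eqref{P}.
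\end{proof}

The next lemma recovers the convergence of a sequence from that of its rearrangements, in the spirit of \cite{BG}.

\begin{lemma}\label{one}
Let $f^\nu$ be normalized tuples with $\Lambda(f^\nu)\to C$ and $(f^\nu)^*\to g$ in $\prod_jL^{p_j}$. For each $j\in J$ there are $b^\nu\in\R^N$ such that $f_j^\nu(\cdot+b^\nu)\to g_j$ in $L^{p_j}$ along a subsequence.
\end{lemma}
\begin{proof}
For $e\in E$ and $s>0$ let $A_e^\nu(s)=\{f_e^\nu>s\}$ and $A_e(s)=\{g_e>s\}$. The latter is a centered ball. For $s\in(0,\infty)^E$ define
\[
\Delta^\nu(s)=\int\prod_{e\in E}1_{A_e^\nu(s_e)^*}(a_e\cdot x)\,dx-\int\prod_{e\in E}1_{A_e^\nu(s_e)}(a_e\cdot x)\,dx\ \ge0 .
\]
Its integral over $s$ is $\Lambda((f^\nu)^*)-\Lambda(f^\nu)$, which tends to zero. Along a subsequence, therefore, for a.e.\ $s$ we have $\Delta^\nu(s)\to0$ and $|A_e^\nu(s_e)|\to|A_e(s_e)|$ for all $e$.

\medskip\noindent\textbf{Step 1.} Reduction to one linear relation.

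If $\R^m=U_S\oplus U_{E\setminus S}$ for a nonempty proper $S$, then \eqref{H1} makes $S$ tight. By simplicity this does not happen, so the matroid of the vectors $a_e$ is connected. In a connected matroid any two elements belong to a common circuit, that is, to a minimal dependent set \cite[Chapter 4]{Oxley}. Fix $\ell\in W$ and a circuit $Z$ containing $j$ and $\ell$. Then
\[
a_\ell=\sum_{e\in Z\setminus\{\ell\}}\gamma_ea_e\qquad\text{with all }\gamma_e\ne0 .
\]
Extend $Z\setminus\{\ell\}$ to a set $\B$ indexing a basis of $\R^m$.

Take generic levels $s_e$ for $e\in\B\cup\{\ell\}$, with $A_e(s_e)\ne\emptyset$. The conditions $a_e\cdot x\in A_e^\nu(s_e)^*$, $e\in\B$, confine $x$ to a fixed bounded set. By Lemma \ref{pos}, the balls $A_e(s_e)$ exhaust $\R^N$ as $s_e\to0$. So we can choose the remaining levels generic and so small that, for large $\nu$, the factors with $e\notin\B\cup\{\ell\}$ may be deleted from the first integral in $\Delta^\nu(s)$ without changing it. Deleting them from the second integral can only increase it. Hence the deficit formed with the factors in $\B\cup\{\ell\}$ alone is at most $\Delta^\nu(s)$. It is nonnegative by Proposition \ref{BLL}, so it tends to zero.

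Now use $a_e\cdot x$, $e\in\B$, as variables of integration. Let $h^\nu$ be the indicator function of $\gamma_jA_j^\nu(s_j)$. Let $H^\nu$ be the convolution of the indicator functions of $\gamma_eA_e^\nu(s_e)$ over $e\in Z\setminus\{j,\ell\}$, or the Dirac mass if $Z=\{j,\ell\}$. Define $h$ and $H$ in the same way from the balls $A_e(s_e)$. By Fubini's theorem we may fix the levels $s_e$, $e\in\B\setminus\{j\}$, such that for a.e.\ $s_j$ with $A_j(s_j)\neq\emptyset$,
\begin{equation}\label{conv}
\int_{B_r}h^\nu*H^\nu\to\int_{B_r}h*H\qquad\text{for a.e.\ }r>0 .
\end{equation}
The functions $H^\nu$ and $H$ do not depend on $s_j$.

\medskip\noindent\textbf{Step 2.} After translations independent of $s_j$, $h^\nu\to h$ in $L^1$ for a.e.\ $s_j$.

If $Z=\{j,\ell\}$, this follows from \eqref{conv} by letting $r$ decrease to the radius of the ball $\{h=1\}$. Otherwise $H^\nu$ is bounded in $L^1\cap L^\infty$, and $\int H^\nu\to\int H>0$.

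For large $r$ the function $h*H$ is supported in $B_r$. By \eqref{conv}, the mass of $h^\nu*H^\nu$ outside $B_r$ then tends to zero. Using this for one value of $s_j$, we find points $u^\nu$ such that the mass of $H^\nu(\cdot-u^\nu)$ outside a fixed ball tends to zero. Replace $H^\nu$ by $H^\nu(\cdot-u^\nu)$ and, for every $s_j$, replace $h^\nu$ by $h^\nu(\cdot+u^\nu)$. This leaves $h^\nu*H^\nu$ unchanged. It follows that, for a.e.\ $s_j$, the mass of $h^\nu$ outside some ball also tends to zero.

Pass to a subsequence along which $H^\nu\to\bar H$ weakly-$*$ in $L^\infty$. Let $\bar h$ be any weak-$*$ limit point of $h^\nu$. No mass is lost, so $0\le\bar h\le1$, $\int\bar h=\int h$ and $\int\bar H=\int H$. Integrating \eqref{conv} in $r$ gives
\[
\int(\bar h*\bar H)\,w=\int(h*H)\,w .
\]
Proposition \ref{BLL}, applied to $H^\nu$, gives in the limit $\int_A\bar H\le\int_{A^*}H$ for every set $A$ of finite measure. Hence $\int\bar H^*F\le\int HF$ for every bounded symmetric decreasing $F$. By Proposition \ref{BLL}, Lemma \ref{gauss} and the bathtub principle,
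\[
\int(\bar h*\bar H)\,w\le\int\bar h^*\,(\bar H^**w)\le\int h\,(\bar H^**w)=\int\bar H^*\,(h*w)\le\int(h*H)\,w .
\]
All of these are therefore equalities. Since $\bar H^**w$ is strictly decreasing, the second one gives $\bar h^*=h$. By Proposition \ref{strict}, the first one gives $\bar h=h(\cdot-b)$, where $-b$ is the barycenter of $\bar H$. In particular, $b$ depends neither on $s_j$ nor on the limit point $\bar h$. Indicator functions that converge weakly-$*$ to an indicator function, with convergence of the masses, converge in $L^1$. This proves Step 2.

\medskip\noindent\textbf{Step 3.} Conclusion.

By Step 2 there are $b^\nu$ such that the level sets of $\tilde f^\nu=f_j^\nu(\cdot+b^\nu)$ converge in measure to those of $g_j$, for a.e.\ level. The layer cake formula and Fatou's lemma give $\int\min\{\tilde f^\nu,g_j\}^{p_j}\to1$. Hence
\[
\|\tilde f^\nu-g_j\|_{p_j}^{p_j}\le\int\big|(\tilde f^\nu)^{p_j}-g_j^{p_j}\big|\to0 .\qedhere
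\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
(a) By Proposition \ref{radcomp}, we may assume that $(f^\nu)^*$ converges to an extremal $g$. By Lemma \ref{one}, we may also assume that $f_j^\nu(\cdot+b_j^\nu)\to g_j$ for all $j\in J$. Put $y_j^\nu=-b_j^\nu$ for $j\in J$, and $y_\ell^\nu=0$ for $\ell\in W$. The bound \eqref{shiftbound} is uniform in $y$, so $\Lambda_{y^\nu}(g)\to C$.

The number $\Lambda_y(g)$ depends only on $y$ modulo $\mathcal V$. The volume $|K_r(y)|$ is continuous in $y$ and vanishes when $\dist(y,\mathcal V)>|r|$. By \eqref{layer}, \eqref{BM} and dominated convergence, $\Lambda_y(g)$ is continuous and tends to zero as $\dist(y,\mathcal V)\to\infty$. By Lemma \ref{shift}, it is smaller than $C$ outside $\mathcal V$. Therefore $\dist(y^\nu,\mathcal V)\to0$.

The vectors $y^\nu$ lie in the subspace $\mathcal Y=\{y:y_\ell=0\text{ for all }\ell\in W\}$, on which the distances to $\mathcal V$ and to $\mathcal V\cap\mathcal Y$ are comparable. Thus there are $z^\nu\in\mathcal T$ with $b_j^\nu-a_j\cdot z^\nu\to0$ for all $j$, and (a) follows.

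(b) Positivity is Lemma \ref{pos}. Normalize $f$ and apply the argument above to the constant sequence $f^\nu=f$, for which $g=f^*$ and no dilation is needed. We obtain $f_j(\cdot+a_j\cdot z^\nu)\to f_j^*\ne0$. So the vectors $(a_j\cdot z^\nu)_{j\in J}$ are bounded, and any limit point has the form $(a_j\cdot z)_{j\in J}$ with $z\in\mathcal T$.
\end{proof}

\section{Decay at zero and at infinity}\label{s6}

\begin{proof}[\textbf{Proof of Theorem \ref{t3}}]
Normalize $f$, let $\phi_j$ be given by \eqref{phi}, and put $\psi(q)=\max_j\phi_j(q)^{p_j}$. Then $\psi(q)\to0$ as $|q|\to\infty$, and $\prod_i\phi_i(n_i)\le\sum_i\psi(n_i)^\Theta$. By \eqref{phi}, Lemma \ref{EL} and Lemma \ref{dyadic},
\[
\phi_j(q)^{p_j}\le c\,\Lambda(\dots,1_{\Omega_{q-1}}f_j,\dots)\le c\sum_{n\in\Z^E,\ n_j=q-1}2^{-\delta\osc n}\sum_{i\in J}\psi(n_i)^\Theta .
\]
Consequently
\[
\psi(q)\le c\sum_{d\in\Z}2^{-\delta|d-q|/2}\,\psi(d)^\Theta .
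\]
For $M>0$ let $v(q)=2^{\delta\min\{|q|,M\}/4}$ and $X=\sup_qv(q)\psi(q)<\infty$. Since $v(q)\le2^{\delta|d-q|/4}v(d)$, we get $X\le c_1\sup_dv(d)\psi(d)^\Theta$, with $c_1$ independent of $M$. We have $c_1\psi(d)^{\Theta-1}\le\frac12$ for all but finitely many $d$. Hence $X\le c_2+X/2$, with $c_2$ independent of $M$. Letting $M\to\infty$ gives $\psi(q)\le2c_2\,2^{-\delta|q|/4}$, which is the assertion with $\eta=\frac\delta4\min_j\theta_j$.
\end{proof}

\section{A non-existence result}\label{s7}

Let $U\neq\{0\}$ be a subspace of $\R^m$ and let $S=\{e:a_e\in U\}$. Decompose $a_e=a_e'+a_e''$ and $x=(x',x'')$ according to $\R^m=U\oplus U^\perp$. For a symmetric decreasing tuple $f$ of nonzero functions, set
\[
F(x')=\prod_{e\in S}f_e(a_e'\cdot x'),\qquad \Phi(x')=\int\prod_{e\notin S}f_e(a_e''\cdot x''+a_e'\cdot x')\,dx'' ,
\]
with $\Phi=1$ if $U=\R^m$. Let $f^\varepsilon$ be obtained by dilating only the components in $S$. This changes neither the norms nor the weights, and
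\begin{equation}\label{scale}
\Lambda(f^\varepsilon)=\varepsilon^{N(\dim U-\theta(S))}\int F(x')\,\Phi(\varepsilon x')\,dx' .
\end{equation}
By lower semicontinuity and Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{\varepsilon\to0}\int F(x')\,\Phi(\varepsilon x')\,dx'\ge\Phi(0)\int F\,dx'>0 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{t4}}]
(a) If $C<\infty$, then \eqref{scale} and \eqref{fatou} give $\theta(S)\le\dim U$ for every $U$. For $U=\R^m$, letting $\varepsilon\to\infty$ in \eqref{scale} gives $\theta(E)\ge m$. Thus \eqref{H1} holds.

\medskip
(b) Take $U=U_S$. Let $\Lambda',\Lambda''$ and $C',C''$ be the forms and best constants of $\D',\D''$. Then $\int F=\Lambda'(f)$, and $\Phi(x')=\Lambda''_y(f)$ with $y=(a_e'\cdot x')_{e\notin S}$. By \eqref{shiftbound}, for normalized symmetric decreasing $f$,
\begin{equation}\label{chain}
\Lambda(f)=\int F\,\Phi\,dx'\le\Lambda'(f)\,\Lambda''(f)\le C'C'' .
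\end{equation}
Hence $C\le C'C''$. Conversely, \eqref{scale} and \eqref{fatou} give $C\ge\Lambda'(f)\Lambda''(f)$. The two factors involve different components of $f$, so $C\ge C'C''$.

Suppose that there is an extremal. We may take it normalized and symmetric decreasing, and then equality holds throughout \eqref{chain}. So the components in $E\setminus S$ form an extremal for $\D''$, and $\Phi(x')=C''$ for a.e.\ $x'$ with $F(x')>0$. In particular this holds a.e.\ near $x'=0$. By Lemma \ref{shift} for $\D''$, for each such $x'$ there is $z''$ with
\[
a_e'\cdot x'=a_e''\cdot z''\qquad\text{for all }e\notin S .
\]
The set of $x'$ with this property is a linear subspace of positive measure, hence the whole space. Consequently $\sum_{e\notin S}\gamma_ea_e''=0$ implies $\sum_{e\notin S}\gamma_ea_e'=0$. This means that $U_S\cap U_{E\setminus S}=\{0\}$.

\medskip
(c) Take $f_j=|t|^{-N\theta_j}1_{\{1<|t|<R\}}$. Then $\prod_j\|f_j\|_{p_j}=(|\mathbb S^{N-1}|\log R)^\Theta$. If $J=\emptyset$, then $\Lambda=\sigma((\R^N)^m)=\infty$. Otherwise, polar coordinates give
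\[
\frac{\Lambda(f)}{\log R}=\int\Big(1-\frac1{\log R}\log\frac{\max_j|a_j\cdot\omega|}{\min_j|a_j\cdot\omega|}\Big)_+d\sigma_0(\omega)\to|\mathbb S^{N-1}|\,\kappa\qquad\text{as }R\to\infty.
\]
Thus $C=\infty$ if $\Theta<1$, and $C\ge\kappa$ if $\Theta=1$.

Let $\Theta=1$, let $f$ be normalized, and put $G_j(t)=|t|^Nf_j(t)^{p_j}$. By H\"older's inequality and Lemma \ref{push},
\[
\Lambda(f)=\int\prod_jG_j(a_j\cdot x)^{\theta_j}\,d\sigma\le\kappa .
\]
Equality requires $G_i(a_i\cdot x)=G_j(a_j\cdot x)$ a.e., for all $i,j\in J$. Since $J\ne E$, simplicity gives $\rk J>\Theta=1$, so $a_i$ and $a_j$ are independent for some $i,j\in J$. Then $G_i$ is constant, which is incompatible with $\|f_i\|_{p_i}=1$.

\medskip
To prove the last assertion, suppose that there is an extremal. Then \eqref{H1} and \eqref{H2} hold by (a) and (b). Each block of Lemma \ref{blocks} has an extremal, so by (c) every block meeting $W$ satisfies $\theta(E_i\cap J)>1$. Tight sets are unions of blocks, and \eqref{H3} follows. The converse is Theorem \ref{t1}.
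\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c1}}]
Let $v_1,\dots,v_k$ be the standard basis of $\R^k$. The datum consists of the vectors $v_i$ for the functions, $v_i$ for the weights with $\beta_i>0$, and $v_i-v_j$ for the weights with $\alpha_{ij}>0$. Regard them as edges of a multigraph on $\{0,1,\dots,k\}$, where $v_i$ joins $0$ to $i$. The rank of a set of edges is the sum, over its connected components, of the number of vertices minus one. Treating components with and without the vertex $0$ separately, we see that (ii) and (iii) hold exactly when the datum is simple.

If $U_S\cap U_{E\setminus S}=\{0\}$, then parallel vectors lie in the same one of the sets $S$ and $E\setminus S$. The same is true of each triple $v_i,v_j,v_i-v_j$ with $\alpha_{ij}>0$. By connectedness, $S$ is empty or equal to $E$. So, under \eqref{H1}, condition \eqref{H2} is equivalent to simplicity, and then \eqref{H3} is (i). The claims follow from Theorems \ref{t4} and \ref{t2}, because $\mathcal T$ consists of the points $(b,\dots,b)$, with $b=0$ if some $\beta_i>0$.
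\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c2}}]
The form $\int h\,B_\alpha(f,g)$ has the vectors $(1,1)$, $(1,-1)$, $(1,0)$ and $(0,1)$. The corresponding exponents are $1/p$, $1/q$, $1-1/r$ and $1-\alpha/N$, the last one belonging to the weight. The vectors are pairwise independent, and the exponents lie in $(0,1)$ and add up to $2$. So the datum is simple, with $\Theta=1+\alpha/N>1$ and $\mathcal T=\{(b,0):b\in\R^N\}$. The result follows from duality and Theorems \ref{t1} and \ref{t2}.
\end{proof}

\end{document}
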